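# A short proof of Gluskin's theorem for log-concave random polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulos and Hmadi proved that two independent symmetric polytopes, each generated by $m\le e^{\sqrt n}$ isotropic log-concave random points in $\mathbb R^n$, are typically at Banach–Mazur distance at least $cn/\ln(1+m/n)$. We give one short proof for both of their models. It uses no net of operators: the unknown operator is removed by taking a determinant. The proof also extends the range down to $m\ge(1+\delta)n$ for every $\delta>0$.

## 1. Introduction

The Banach–Mazur distance between origin-symmetric convex bodies $A,B\subset\mathbb R^n$, or between the normed spaces they define, is
$$d(A,B)=\inf\{\alpha\beta:\ \alpha,\beta>0,\ \ TB\subseteq\alpha A,\ \ T^{-1}A\subseteq\beta B,\ \ |\det T|=1\}.$$
A random vector is *isotropic log-concave* if it has a log-concave density, mean zero and identity covariance. Given such vectors $x_1,\dots,x_m$, we consider the two models
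$$B=\operatorname{absconv}\{x_1,\dots,x_m\}\qquad\text{(pure)},$$
$$B=\operatorname{absconv}\Big\{e_1,\dots,e_n,\frac{x_1}{\sqrt n},\dots,\frac{x_m}{\sqrt n}\Big\}\qquad\text{(basis-enriched)}.$$
In either model, $A$ is built in the same way from $y_1,\dots,y_m$.

**Theorem 1.** *For every $\delta\in(0,1]$ there is $c_\delta>0$ with the following property. Let $n\ge4/\delta$ and $(1+\delta)n\le m\le e^{\sqrt n}$. Let $x_1,\dots,x_m,y_1,\dots,y_m$ be independent isotropic log-concave vectors in $\mathbb R^n$, not necessarily identically distributed. Then, in either model,*
$$d(A,B)\ge\frac{c_\delta\, n}{\ln(1+m/n)}$$
*with probability at least $1-2e^{-\sqrt n}-2e^{-n^2}$.*

### Previous results

Gluskin [7] proved a bound of order $n$ for basis-enriched polytopes whose random vertices are uniform on the sphere, with $m$ proportional to $n$. Latała, Mankiewicz, Oleszkiewicz and Tomczak-Jaegermann [11] treated vectors with independent subgaussian coordinates.

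For log-concave vectors, the best previous result is the main theorem of Giannopoulos and Hmadi [6, Theorem 1.1]. It gives the bound of Theorem 1 for identically distributed vectors, with an absolute constant and with probability tending to $1$ uniformly in $m$. Its range is $2n\le m\le e^{\sqrt n}$ in the basis-enriched model, and $Cn\le m\le e^{\sqrt n}$ in the pure model, where $C$ is a large absolute constant. The case $\delta=1$ of Theorem 1 contains that theorem in full.

These proofs follow Gluskin's scheme, which is also the one described in the recent survey [10]. One estimates the probability that a fixed operator maps $B$ into a multiple of $A$, constructs a net in a set of operators, and passes from the net to all operators by approximation.

### What is new

The main contribution is a proof that does without this scheme. The smaller lower limit on $m$ is a by-product.

The proof in [6] treats the two models separately. For both, it uses a lower bound on the volume of the operator-norm ball, an entropy estimate for sets of operators from [12], and the Bárány–Füredi–Gluskin volume bound for polytopes. For the pure model it also uses:

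- the Dafnis–Giannopoulos–Tsolomitis inclusion theorem [3], to find Euclidean balls inside the polytopes;
- a splitting of the sample and a selection of a large-volume basis, to construct a random net;
- a singular value reduction to marginals of the measure.

None of these steps is needed here, and the two models are handled together.

We quote two facts about an isotropic log-concave vector $x$ in $\mathbb R^n$. Both are also quoted in [6]. Here $L,C_0\ge1$ are absolute constants.

**(F1)** The density of $x$ is at most $L^n$. This is the slicing theorem of Klartag and Lehec [9], which builds on Guan [8]. See [1, Chapter 2] for the formulation in terms of densities.

**(F2)** $\mathbb P(|x|\ge C_0t\sqrt n)\le e^{-t\sqrt n}$ for all $t\ge1$. This is Paouris' inequality [13]; see also [1, Chapter 5].

These facts serve only to bound the densities and lengths of the sample vectors. The rest is elementary and is proved below.

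### The idea

Let $X$ be the matrix whose columns are $3n$ of the points $x_j$. Suppose that $|\det T|=1$ and that $T$ maps these points into $\lambda A$. Round each $Tx_j$ to a point of a fixed set of size $e^{3n}$ that approximates $\lambda A$. This gives $TX\approx Z$, with only $e^{O(n^2)}$ possibilities for $Z$.

The $3n$ columns of $Z$ satisfy $2n$ independent linear relations, which we write as $ZV=0$. Then $TXV\approx0$, so the Gram determinant of the rows of $TXV$ is small. But this equals the Gram determinant of the rows of $XV$, *in which $T$ does not appear*. For fixed $V$, a small value is so unlikely that a union bound over $Z$ finishes the proof. To work with fewer than $3n$ points, we apply this argument to a subset of the rows of $T$.

The normalization $|\det T|=1$ and the conditioning on one polytope are Gluskin's. The rounding is Maurey's empirical method [14]; see also [2]. Related discretizations appear in work on the distance to the cross-polytope [15, 4, 5]. In particular, [4] uses Maurey's method, and [5] takes a union bound over a finite family of coefficient subspaces.

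**Notation.** We write $|x|$ for the Euclidean norm of a vector. For a matrix $W$, we write $\|W\|$ for its Hilbert–Schmidt norm, $W^*$ for its transpose, and $W_I$ for the submatrix of rows with indices in $I$.

## 2. Two classical lemmas

**Lemma 2 (Maurey).** *Let $K\subset\mathbb R^n$ be the convex hull of $M$ points of norm at most $b\sqrt n$, and put $\ell=\ln(1+M/n)$. There is a set $S$ of at most $e^{3n}$ points such that every point of $K$ is within distance $b\sqrt\ell$ of $S$.*

*Proof.* If $\ell\ge n$, take $S=\{0\}$. Otherwise put $k=\lceil n/\ell\rceil$, so that $k\ell\le2n$. Let $S$ consist of all averages of $k$ of the given points, with repetitions allowed.

Each $x\in K$ is the mean of a random vector $\xi$ taking values among the given points. For independent copies $\xi_1,\dots,\xi_k$ of $\xi$,
$$\mathbb E\Big|x-\frac1k\sum_{i=1}^k\xi_i\Big|^2\le\frac{\mathbb E|\xi|^2}{k}\le\frac{b^2n}{k}\le b^2\ell .$$
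So some point of $S$ is within $b\sqrt\ell$ of $x$. Finally, the binomial theorem with $t=n/M$ gives
$$\#S\le\binom{M+k}{k}\le t^{-k}(1+t)^{M+k}=(1+t)^M(1+1/t)^k\le e^{n+k\ell}\le e^{3n}.\qquad\square$$

**Lemma 3.** *Let $p\ge2$, and let $G$ be an $n\times(n+p)$ matrix with independent standard Gaussian entries. Then for all $t>0$,*
$$\mathbb P\big(\det(GG^*)\le t\big)\le(t/n!)^{p/2}.$$

*Proof.* By Gram–Schmidt, $\det(GG^*)^{1/2}$ is the product of the distances from each row to the span of the preceding rows. These distances are independent and distributed as $\chi_{n+p},\dots,\chi_{1+p}$, where $\chi_i$ is the length of a standard Gaussian vector in $\mathbb R^i$. By polar coordinates and Jensen's inequality,
$$\mathbb E\chi_{i+p}^{-p}=\frac{\int_0^\infty r^{i-1}e^{-r^2/2}\,dr}{\int_0^\infty r^{i+p-1}e^{-r^2/2}\,dr}=\frac1{\mathbb E\chi_i^p}\le\frac{1}{(\mathbb E\chi_i^2)^{p/2}}=i^{-p/2}.$$
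Hence $\mathbb E\det(GG^*)^{-p/2}\le(n!)^{-p/2}$, and Markov's inequality gives the claim. $\square$

## 3. Removing the operator

The next proposition says that, with overwhelming probability, no volume-preserving linear map brings $(1+\delta)n$ random points close to a fixed set of exponential size.

**Proposition 4.** *For $\delta\in(0,1]$ and $b,L\ge1$ there is $\varepsilon=\varepsilon(\delta,b,L)>0$ with the following property. Let $n\ge4/\delta$, and put $p=\lfloor\delta n/2\rfloor$ and $N=n+2p$. Let $x_1,\dots,x_N$ be independent random vectors in $\mathbb R^n$ with densities at most $L^n$, and let $S\subset\mathbb R^n$ be a fixed set of at most $e^{3n}$ points.*

*Let $\mathcal E$ be the event that there is a matrix $T$ with $|\det T|=1$ such that*
$$|x_j|\le b\sqrt n\quad\text{and}\quad\operatorname{dist}(Tx_j,S)\le\varepsilon b\sqrt n\qquad\text{for all }j\le N.$$
*Then $\mathbb P(\mathcal E)\le e^{-n^2}$.*

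*Proof.* Note that $p\ge2$, $p\ge\delta n/4$ and $N\le2n$. Let $X$ be the $n\times N$ matrix with columns $x_j$.

Consider all pairs $(I,Z)$, where $I\subseteq\{1,\dots,n\}$ has $p$ elements and $Z$ is an $n\times N$ matrix with columns in $S$. The kernel of $Z_I$ has dimension at least $N-p=n+p$. So for each pair we can fix an $N\times(n+p)$ matrix $V$ with orthonormal columns such that $Z_IV=0$. These matrices form a nonrandom family $\mathcal V$, and
$$\#\mathcal V\le2^ne^{3nN}\le e^{7n^2}.$$

**Step 1: a condition without $T$.** We claim that on $\mathcal E$, some $V\in\mathcal V$ satisfies
$$\det\big((XV)(XV)^*\big)\le\varepsilon^{2p}(4b^2n)^n.\tag{1}$$

On $\mathcal E$ there are a matrix $T$ with $|\det T|=1$ and a matrix $Z$ with columns in $S$ such that
$$\|X\|^2\le2b^2n^2,\qquad\|TX-Z\|^2\le2\varepsilon^2b^2n^2 .$$

The sum of the principal $p\times p$ minors of $TT^*$ equals the sum of the $\binom np$ products of $p$ of its eigenvalues. These products have geometric mean $\det(TT^*)^{p/n}=1$. By the AM–GM inequality, some minor is therefore at least $1$. That is, $\det(T_IT_I^*)\ge1$ for some $I$ of size $p$.

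Let $V$ be the matrix fixed for $(I,Z)$, and put $W=XV$. Let $Q$ be an $(n-p)\times n$ matrix whose rows are orthonormal and orthogonal to the rows of $T_I$. Set
$$U=\begin{pmatrix}\varepsilon^{-1}T_I\\ Q\end{pmatrix}.$$
Since $UU^*$ is block diagonal, $(\det U)^2=\varepsilon^{-2p}\det(T_IT_I^*)\ge\varepsilon^{-2p}$.

Since $Z_IV=0$, we have $T_IW=(TX-Z)_IV$. Multiplying by $Q$ or $V$ does not increase the Hilbert–Schmidt norm, so
$$\|UW\|^2=\varepsilon^{-2}\|(TX-Z)_IV\|^2+\|QXV\|^2\le4b^2n^2 .$$
The AM–GM inequality for the eigenvalues of $(UW)(UW)^*$ now gives
$$\varepsilon^{-2p}\det(WW^*)\le\det\big((UW)(UW)^*\big)\le\Big(\frac{\|UW\|^2}{n}\Big)^n\le(4b^2n)^n .$$
This proves (1).

**Step 2: the union bound.** Fix $V\in\mathcal V$. If $X$ were a standard Gaussian matrix, then $XV$ would be a standard Gaussian $n\times(n+p)$ matrix. By Lemma 3 and $n!\ge(n/e)^n$, the set of matrices $X$ satisfying (1) thus has Gaussian measure at most
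$$\varepsilon^{p^2}(4eb^2)^{np/2}\le\varepsilon^{p^2}(4eb^2)^{n^2}.$$

The actual density of $X$ is at most $L^{nN}$. On the set of matrices whose columns all have length at most $b\sqrt n$, the Gaussian density is at least $(2\pi e^{b^2})^{-nN/2}$. On this set, which contains $\mathcal E$, the density of $X$ is therefore at most $(2\pi L^2e^{b^2})^{n^2}$ times the Gaussian density.

Summing over $V\in\mathcal V$, we obtain
$$\mathbb P(\mathcal E)\le D^{n^2}\varepsilon^{p^2},\qquad\text{where }D=e^7\cdot4eb^2\cdot2\pi L^2e^{b^2}.$$
Since $p\ge\delta n/4$, the choice $\varepsilon=(eD)^{-16/\delta^2}$ gives $\mathbb P(\mathcal E)\le e^{-n^2}$. $\square$

## 4. Proof of Theorem 1

Take $L$ from (F1), put $b=2C_0$, and take $\varepsilon=\varepsilon(\delta,b,L)$ and $N$ from Proposition 4. Note that $N\le(1+\delta)n\le m$. Set
$$\ell=\ln(1+4m/n)\le4\ln(1+m/n),\qquad\lambda=\varepsilon\sqrt{n/\ell}.$$

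Let $\Omega$ be the event that all $x_j$ and $y_j$ have length at most $b\sqrt n$. By (F2),
$$\mathbb P(\Omega^c)\le2me^{-2\sqrt n}\le2e^{-\sqrt n}.$$

In the basis-enriched model, multiply $A$ and $B$ by $\sqrt n$, which does not change $d(A,B)$. Now, in both models, $B$ contains every $x_j$ and $A$ contains every $y_j$. On $\Omega$, each polytope is the convex hull of $4m$ points, not necessarily distinct, of length at most $b\sqrt n$.

Fix $y_1,\dots,y_m$ of length at most $b\sqrt n$. By Lemma 2 and scaling, there is a set $S$ of at most $e^{3n}$ points such that every point of $\lambda A$ is within $\lambda b\sqrt\ell=\varepsilon b\sqrt n$ of $S$. If $TB\subseteq\lambda A$, then $\operatorname{dist}(Tx_j,S)\le\varepsilon b\sqrt n$ for all $j$. The $x_j$ are independent of the $y_j$, so Proposition 4 and Fubini's theorem give
$$\mathbb P\big(\Omega\cap\{TB\subseteq\lambda A\text{ for some }T\text{ with }|\det T|=1\}\big)\le e^{-n^2}.$$
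(This event, like $\mathcal E$, is a projection of a closed subset of a Euclidean space, so it is Borel.) The same bound holds with $A$ and $B$ exchanged.

Hence, with probability at least $1-2e^{-\sqrt n}-2e^{-n^2}$, no matrix of determinant $\pm1$ maps $B$ into $\lambda A$ or $A$ into $\lambda B$. In that case every admissible $\alpha$ and $\beta$ in the definition of $d(A,B)$ exceeds $\lambda$. Therefore
$$d(A,B)\ge\lambda^2\ge\frac{\varepsilon^2}{4}\cdot\frac{n}{\ln(1+m/n)}.\qquad\square$$

**Remark.** Log-concavity entered only through (F1) and (F2), and the condition $m\le e^{\sqrt n}$ only through the bound on $\mathbb P(\Omega^c)$. So the proof applies to any independent vectors with densities at most $L^n$ and lengths at most $b\sqrt n$. For such vectors it gives the distance bound for every $m\ge(1+\delta)n$, with a constant depending only on $\delta,b,L$ and with probability at least $1-2e^{-n^2}$. For uniform points in $[-\frac12,\frac12]^n$ one can take $b=L=1$. Thus Sections 2–4 also give a self-contained proof of Gluskin's theorem that the Banach–Mazur compactum has diameter at least $cn$.
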